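\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nd}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Stable travelling waves in planar ferromagnets]{Least energy at fixed momentum and stable travelling waves for the planar easy-plane Landau-Lifshitz equation}
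\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the energy of a planar ferromagnet with easy-plane anisotropy at fixed momentum $p$. We first find two thresholds $\pi\le p_0<8\pi<p_*<\infty$ such that minimizing sequences are compact up to translations for $p_0<p<p_*$, disperse for $0<p<p_0$, and collapse into two bubbles for $p>p_*$. We then show that the minimizers are subsonic travelling waves of the Landau-Lifshitz equation. We finally prove that the set of minimizers is orbitally stable, uniformly over the lifespan of strong solutions.
\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this paper is to find the magnetizations of a planar easy-plane ferromagnet that have least energy for a prescribed momentum. We will determine the range of momenta for which they exist (apart from its two endpoints), describe the loss of compactness outside this range, and show that the minimizers are stable travelling waves of the Landau-Lifshitz equation.

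\subsection{A two-dimensional model for easy-plane ferromagnets}
A magnetization is a map $m=(m',m_3):\R^2\to\Ss^2$, where $m'\in\R^2\simeq\mathbb C$. Its energy is
\[
E(m)=\int_{\R^2}e(m)\,dx,\qquad e(m)=\frac12\big(|\nabla m|^2+m_3^2\big).
\]
We work in the space $\E=\{m\in H^1_\loc(\R^2,\Ss^2):E(m)<\infty\}$ and set
\[
d(u,v)=\|\nabla u-\nabla v\|_{L^2}+\|u_3-v_3\|_{L^2}.
\]
We say that $m_n\to m$ in $\E$ if $d(m_n,m)\to0$ and $m_n\to m$ in $L^2_\loc$. The vorticity and the degree of $m$ are
\[
\omega(m)=m\cdot(\partial_1m\times\partial_2m),\qquad \deg m=\frac1{4\pi}\int_{\R^2}\omega(m)\,dx .
\]
Since $|\omega(m)|\le|\partial_1m||\partial_2m|\le\frac12|\nabla m|^2$, we have $E(m)\ge4\pi|\deg m|$.

The momentum in the $x_1$-direction is formally $-\int x_2\,\omega(m)\,dx$ (see \cite{PT}). It is translation invariant only on the set $\E_0$ of maps of degree zero, to which we restrict ourselves. As $x_2\,\omega(m)$ need not be integrable, we define
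\be\label{defP}
P(m)=\int_\R F_m(a)\,da,\qquad\text{where}\quad F_m(a)=\int_{\{x_2<a\}}\omega(m)\,dx .
\ee
We will see that $P$ is well defined and continuous on $\E_0$. By Fubini's theorem, $P(m)=-\int x_2\,\omega(m)\,dx$ if $\omega(m)$ has compact support. Our problem is
\be\label{defI}
I(p)=\inf\{E(m)\,:\,m\in\E_0,\ P(m)=p\},\qquad p\ge0 .
\ee
We denote by $\Sp$ the set of its minimizers. A \emph{minimizing sequence at $p$} is a sequence $m_n\in\E_0$ with $P(m_n)\to p$ and $E(m_n)\to I(p)$.

Three patterns compete in \eqref{defI}. We describe them first and compare their energies.

\medskip

\nd{\bf Spin waves.} If $m$ stays away from the poles, then $m'=\sqrt{1-m_3^2}\,e^{i\f}$ and $P(m)=\int m_3\,\partial_1\f\,dx$. A long wave of small amplitude with $m_3=\partial_1\f$ has
\[
E=P+o(1).
\]

\nd{\bf Bubbles.} A conformal map of degree $\pm1$ has exchange energy $4\pi$ (see \cite{BP}). It can be truncated and concentrated near a point, so that its anisotropy energy disappears. Two bubbles of opposite degrees at vertical distance $\ell$ have
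\[
E=8\pi+o(1),\qquad |P|=4\pi\ell+o(1).
\]

\nd{\bf Vortex pairs.} A vortex covers one hemisphere in a core of size one and is almost planar outside. A vortex and an antivortex with the same polarity, at vertical distance $\ell\gg1$, have
\[
E=2\pi\log\ell+O(1),\qquad |P|\sim2\pi\ell .
\]

\nd{\bf Regime.} Spin waves and bubbles give $I(p)\le\min\{p,8\pi\}$, and neither pattern is compact. We are therefore interested in the momenta for which this inequality is strict. Our first result shows that they form a nonempty bounded interval.

\begin{thm}\label{thm:curve}
The function $I$ is concave and nondecreasing. There exist numbers $\pi\le p_0<8\pi<p_*<\infty$ such that
\[
I(p)=p\ \text{ on }[0,p_0],\qquad I(p)<\min\{p,8\pi\}\ \text{ on }(p_0,p_*),\qquad I(p)=8\pi\ \text{ on }[p_*,\infty).
\]
\end{thm}

\nd{\bf Compactness of minimizing sequences.} Our main result says that each of the three ranges has its own behavior.

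\begin{thm}\label{thm:comp}
Let $p>0$ and let $(m_n)$ be a minimizing sequence at $p$.
\begin{enumerate}
\item[i)] If $p_0<p<p_*$, there exist $y_n\in\R^2$ and $m\in\Sp$ such that, along a subsequence, $m_n(\cdot+y_n)\to m$ in $\E$. In particular, $\Sp\ne\emptyset$.
\item[ii)] If $p<p_0$, then $\Sp=\emptyset$ and $\|m_{n,3}\|_{L^4}\to0$.
\item[iii)] If $p>p_*$, then $\Sp=\emptyset$. There exist squares $\cC_n^\pm$ whose sides tend to zero and whose centers are at vertical distance $\frac p{4\pi}+o(1)$, such that
\[
\int_{\cC_n^\pm}\omega(m_n)\,dx\to\pm4\pi,\qquad\int_{\R^2\setminus(\cC_n^+\cup\,\cC_n^-)}e(m_n)\,dx\to0 .
\]
\end{enumerate}
\end{thm}

For the two-dimensional Gross-Pitaevskii equation, minimizers exist at every positive momentum by a theorem of B\'ethuel, Gravejat and Saut \cite{BGS}. Chiron and Mari\c s \cite{CM} proved compactness of minimizing sequences for a class of nonlinear Schr\"odinger equations, some of which have a lower threshold like $p_0$. For the ferromagnet, the momentum and the constrained problem were discussed by de Laire \cite{dL}, whose lower bound on the energy of travelling waves rules out minimizers of small momentum. To our knowledge, it has remained open whether \eqref{defI} is attained for any $p>0$. The upper threshold $p_*$ comes from the topology of $\Ss^2$ and has no counterpart for the Gross-Pitaevskii equation.

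We follow the concentration-compactness method of Lions \cite{Lions}. The delicate alternative is vanishing, that is, $\int m_{n,3}^4\,dx\to0$. To exclude it, we need to compare $P$ and $E$ with the sharp constant, although $m_n$ may still reach the poles and the phase $\f$ may not exist. Since $m_3^4=(1-|m'|^2)^2$, a vanishing sequence has bounded Ginzburg-Landau energy for some parameter $\eps_n\to0$. This allows us to use an idea from the theory of N\'eel walls. Building on Ignat and Otto \cite{IO}, C\^ote, Ignat and Miot \cite{CIM} replaced $m'$ by a Ginzburg-Landau minimizer in each cell of a suitable grid, and obtained an $\Ss^1$-valued map with asymptotically no more energy. We make two additions to their construction (see Theorem \ref{thm:approx}). We keep the third component, which carries the momentum, and we record the integer multiple of $4\pi$ by which the vorticity changes in each cell. These integers are also used to prove that $p_*<\infty$. For Schr\"odinger equations, vanishing is handled by a different regularization, due to Mari\c s \cite{Maris}.

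\subsection{Dynamics. The Landau-Lifshitz equation}
In the absence of damping, the magnetization evolves according to
\be\label{LL}\tag{LL}
\partial_tm+m\times(\Delta m-m_3e_3)=0,
\ee
where $e_3=(0,0,1)$. The profile of a travelling wave $m(x_1-ct,x_2)$ solves
\be\label{TW}\tag{TW$_c$}
-\Delta m=|\nabla m|^2m+m_3^2m-m_3e_3+c\,m\times\partial_1m ,
\ee
and the speed of sound is $1$.

Papanicolaou and Spathis \cite{PS} computed a branch of such waves numerically. Lin and Wei \cite{LW} constructed them for small $c$, as widely separated vortex pairs. Recently, Juneman, Li and Wei \cite{JLW} proved existence for every $c\in(0,1)$ in every dimension $N\ge2$. Stability is known in dimension one (see de Laire and Gravejat \cite{dLG1}), but we are not aware of a stability result for a nonconstant travelling wave of \eqref{LL} in higher dimension. The waves given by Theorem \ref{thm:comp} are global minimizers, and this is what yields their stability.

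\begin{thm}\label{thm:TW}
Let $p_0<p<p_*$ and $m\in\Sp$. Then $m$ is real analytic and solves \eqref{TW} with
\[
0<I'_+(p)\le c\le I'_-(p)<1,
\]
where $I'_\pm$ are the one-sided derivatives of $I$. Up to a translation, $m$ is even in $x_2$. Moreover, $I$ is strictly concave on $[p_0,p_*]$, so that minimizers with larger momentum are strictly slower.
\end{thm}

\begin{df}
A strong solution of \eqref{LL} on $[0,T)$, where $0<T\le\infty$, is an $\Ss^2$-valued solution such that $\nabla m$ and $m_3$ belong to $L^\infty_\loc([0,T),H^2(\R^2))$.
\end{df}

Every $m^0\in\E$ with $\nabla m^0\in H^2$ gives rise to a unique strong solution for some positive time (see \cite{dLG2}). We write $d(m,\Sp)=\inf_{u\in\Sp}d(m,u)$.

\begin{thm}\label{thm:stab}
Let $p_0<p<p_*$. For every $\eta>0$ there exists $\delta>0$ such that, for every $T\in(0,\infty]$ and every strong solution $m$ of \eqref{LL} on $[0,T)$,
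\[
d(m(0),\Sp)\le\delta\quad\Longrightarrow\quad\sup_{0\le t<T}d(m(t),\Sp)\le\eta .
\]
\end{thm}

\begin{rem}
No symmetry is imposed on the perturbation. On the other hand, we do not prove that strong solutions are global, or that $\Sp$ is a single orbit of the symmetry group. We also leave open the existence of minimizers at $p_0$ and $p_*$, and the stability of very slow vortex pairs, whose energy exceeds $8\pi$.
\end{rem}

The plan is the following. Section 2 contains the basic properties of the momentum and the approximation result. Theorems \ref{thm:curve} and \ref{thm:comp} are proved in Sections 3 and 4, and Theorems \ref{thm:TW} and \ref{thm:stab} in Section 5. The Appendix gives a one-dimensional estimate used in Section 2.

\medskip

Throughout, $C$ is a universal constant whose value may vary, and $B_\rho$ is the disk of radius $\rho$ centered at the origin.

\section{Momentum and approximation}

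We start with maps that avoid the poles.

\begin{lem}\label{lem:flat}
Let $w\in\E$ satisfy $|w_3|\le s<1$. Then $w'=\sqrt{1-w_3^2}\,e^{i\f}$ with $\nabla\f\in L^2$, $\deg w=0$, and $F_w(a)=\int_\R(w_3\,\partial_1\f)(x_1,a)\,dx_1$ for a.e. $a$. In particular,
\be\label{flat}
\sqrt{1-s^2}\,\|F_w\|_{L^1}\le\|w_3\|_{L^2}\|\partial_1w\|_{L^2}\le E(w).
\ee
\end{lem}

\begin{proof}
The lifting exists by \cite{BZ}, and $\sqrt{1-s^2}\,|\partial_j\f|\le|\partial_jw|$. We have
\be\label{curl}
\omega(w)=\partial_1\f\,\partial_2w_3-\partial_2\f\,\partial_1w_3=\partial_2(w_3\,\partial_1\f)-\partial_1(w_3\,\partial_2\f),
\ee
with $w_3\nabla\f\in L^1$. We test \eqref{curl} against $\Psi(x_2)\chi(x/R)$, where $\chi$ is a cut-off function equal to $1$ near the origin, and let $R\to\infty$. The choice $\Psi=1$ gives $\deg w=0$. The choice $\Psi(x_2)=\int_{x_2}^\infty\psi$, with $\psi\in C_c^\infty(\R)$, gives $\int\psi F_w\,da=\int\psi(x_2)\,w_3\,\partial_1\f\,dx$.
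\end{proof}

The next lemma allows us to cut a map along a circle.

\begin{lem}\label{lem:cut}
There exists $\eta_0>0$ with the following property. Let $m\in\E$ and $\rho\ge1$. Assume that the trace of $m$ on $\partial B_\rho$ is in $H^1$ and that
\[
\frac\rho2\int_{\partial B_\rho}\big(|\partial_\tau m|^2+m_3^2\big)\,d\mathcal H^1\le\eta\le\eta_0 .
\]
Then there exists $w\in\E$, constant outside $B_{2\rho}$, such that $w=m$ on $\partial B_\rho$, $|w_3|\le\frac12$ and $E(w)\le C\eta$.
\end{lem}

\begin{proof}
On the circle, the oscillation of $m$ is at most $C\sqrt\eta$ and the mean of $m_3^2$ is at most $\eta$. Hence $m=(\cos\theta\,e^{i\f},\sin\theta)$ there, with $|\theta|+|\f-\f_0|\le C\sqrt\eta$ for some constant $\f_0$. Extend $\theta$ and $\f$ as $0$-homogeneous functions and set $\chi(x)=(1-2\big||x|-\rho\big|/\rho)_+$. Let $w$ be the map with latitude $\chi\theta$ and longitude $\f_0+\chi(\f-\f_0)$. Then
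\[
E(w)\le C\rho\int_{\partial B_\rho}\big(|\partial_\tau\theta|^2+|\partial_\tau\f|^2+\theta^2\big)\,d\mathcal H^1+C\sup\big(\theta^2+|\f-\f_0|^2\big)\le C\eta.\qedhere
\]
\end{proof}

For $m\in\E$ we set
\[
b_m(a)=\|m_3(\cdot,a)\|_{L^2(\R)}\,\|\partial_1m(\cdot,a)\|_{L^2(\R)} .
\]

\begin{lem}\label{lem:P}
\begin{enumerate}
\item[i)] Smooth maps that are constant outside a compact set are dense in $\E$. The degree is continuous on $\E$ and takes integer values.
\item[ii)] For every $m\in\E$ and a.e. $a\in\R$,
\be\label{slice}
\frac2\pi\dist(F_m(a),2\pi\Z)\le2\Big|\sin\frac{F_m(a)}2\Big|\le b_m(a).
\ee
\item[iii)] If $m\in\E_0$, then $F_m\in L^1(\R)$. The momentum is continuous on $\E_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Observe first that if $m_n\to m$ in $\E$, then $\omega(m_n)\to\omega(m)$ in $L^1(\R^2)$. Consequently $F_{m_n}\to F_m$ uniformly. Moreover, $b_{m_n}\to b_m$ in $L^1(\R)$.

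i) Since $e(m)\in L^1$, there are radii $\rho_j\to\infty$ with $\rho_j\int_{\partial B_{\rho_j}}e(m)\,d\mathcal H^1\to0$. Replacing $m$ outside $B_{\rho_j}$ by the map of Lemma \ref{lem:cut}, we obtain maps that are constant near infinity and converge to $m$. These are in turn approximated by mollifying and projecting on $\Ss^2$ (see \cite{SU}). The statement on the degree follows.

ii) The first inequality is elementary. The second is proved in the Appendix for smooth maps that are constant outside a compact set, and it extends to $\E$ by density.

iii) If $\deg m=0$, then $F_m$ is continuous and tends to $0$ at $\pm\infty$. Choose $a_0$ such that $|F_m|\le\frac\pi2$ for $|a|\ge a_0$. By \eqref{slice}, $|F_m|\le\frac\pi2b_m$ in that region, so $F_m\in L^1$. If $m_n\to m$, then for large $n$ we also have $|F_{m_n}|\le\pi$, hence $|F_{m_n}|\le\frac\pi2b_{m_n}$, for $|a|\ge a_0$. By the generalized dominated convergence theorem, $F_{m_n}\to F_m$ in $L^1$.
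\end{proof}

We will also use that $F_m$ is absolutely continuous, with $F_m'(a)=\int_\R\omega(m)(x_1,a)\,dx_1$. Therefore, for $m\in\E_0$,
\be\label{TV}
2\|F_m\|_{L^\infty}\le\int_\R|F_m'|\,da\le\|\partial_1m\|_{L^2}\|\partial_2m\|_{L^2}\le E(m).
\ee

We now come to the approximation of vanishing sequences by almost planar maps.

\begin{thm}\label{thm:approx}
Let $m_n\in\E$ satisfy $\sup_nE(m_n)<\infty$ and $\int m_{n,3}^4\,dx\to0$. For large $n$, there exist a square grid of mesh $h_n\to0$, a map $\tilde m_n\in\E$ that agrees with $m_n$ on the grid, and integers $q_n(\cC)$ indexed by the cells, such that
\begin{gather}
\|\tilde m_{n,3}\|_{L^\infty}+\|\tilde m_{n,3}-m_{n,3}\|_{L^2}\to0,\qquad E(\tilde m_n)\le E(m_n)+o(1),\label{A1}\\
\sup_\cC\Big|\int_\cC\omega(m_n)\,dx-4\pi q_n(\cC)\Big|\to0,\label{A2}\\
(4\pi-o(1))\sum_\cC|q_n(\cC)|\le E(m_n),\qquad\sum_\cC q_n(\cC)=\deg m_n .\label{A3}
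\end{gather}
Moreover, if $N_n(a)$ is the sum of the $q_n(\cC)$ over the cells contained in $\{x_2<a\}$, then
\be\label{A4}
\|F_{m_n}-F_{\tilde m_n}-4\pi N_n\|_{L^1(\R)}\to0 .
\ee
\end{thm}

The proof relies on a uniform estimate for minimizers of the Ginzburg-Landau energy, whose density we write as $g_\eps(u)=|\nabla u|^2+\eps^{-2}(1-|u|^2)^2$. It is the case $\beta=\frac12$, $\kappa=1$ of \cite[Theorem 6]{CIM}. Estimates of this kind go back to \cite{BBH}, and a stronger version is given in \cite{IKL}.

\begin{pro}[\cite{CIM}]\label{pro:cell}
For every $K,\eta>0$ there exists $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$. Let $\cC$ be a square of side $\sqrt\eps$ and let $\gamma\in H^1(\partial\cC,\R^2)$ satisfy $|\gamma|\le1$. Let $u$ minimize $\int_\cC g_\eps(u)\,dx$ among the maps equal to $\gamma$ on $\partial\cC$. If
\[
\int_{\partial\cC}\Big(|\partial_\tau\gamma|^2+\frac{(1-|\gamma|^2)^2}{\eps^2}\Big)\,d\mathcal H^1\le\frac K{\sqrt\eps}\qquad\text{and}\qquad\int_\cC g_\eps(u)\,dx\le K,
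\]
then $\big||u|^2-1\big|\le\eta$ in $\cC$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We drop the index $n$. The symbol $o(1)$ refers to $n\to\infty$.

\medskip

\emph{Step 1. Choice of the grid.} Choose $\eps=\eps_n\to0$ so slowly that $\eps^{-2}\int m_3^4\,dx\to0$, and set
\[
h=\sqrt\eps,\qquad f=|\nabla m|^2+\eps^{-2}m_3^4=g_\eps(m')+|\nabla m_3|^2 .
\]
There is a constant $K$, independent of $n$, such that $2\int f\,dx\le K$. For $t\in(0,h)$, let $\cR_t$ be the union of the lines $x_1\in t+h\Z$ and $x_2\in t+h\Z$. For a.e. $t$, the restriction of $m$ to each of these lines is its trace and is locally in $H^1$. The trace on the boundary of a cell $\cC$ is then in $H^1(\partial\cC)$, because an $H^{1/2}$ function cannot jump at a corner. By Fubini's theorem, we can choose such a grid $\cR=\cR_t$ with
\be\label{grid}
h\int_\cR f\,d\mathcal H^1\le K .
\ee

\emph{Step 2. Replacement of the in-plane component.} In each cell, let $u$ minimize $\int_\cC g_\eps(u)\,dx$ with boundary values $m'$. By \eqref{grid} and minimality, Proposition \ref{pro:cell} applies in all cells with the same $K$. Hence
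\[
\eta:=\big\||u|^2-1\big\|_{L^\infty(\R^2)}=o(1).
\]
In particular, $m_3^2=1-|u|^2\le\eta$ on $\cR$. The map $M=u/|u|$ takes values in $\Ss^1$ and satisfies $(1-\eta)|\nabla M|^2\le|\nabla u|^2$.

\medskip

\emph{Step 3. Replacement of the third component and proof of \eqref{A1}.} In each cell, let $v$ be the harmonic function equal to $m_3$ on the boundary. Then $v^2\le\eta$ by the maximum principle. Dirichlet's principle and Poincar\'e's inequality in each cell give
\[
\|\nabla v\|_{L^2}\le\|\nabla m_3\|_{L^2},\qquad\|v-m_3\|_{L^2}\le Ch\|\nabla m_3\|_{L^2}.
\]
We define $\tilde m=(\sqrt{1-v^2}\,M,\,v)$. This map is $\Ss^2$-valued and equals $m$ on $\cR$. Furthermore,
\[
|\nabla\tilde m|^2=(1-v^2)|\nabla M|^2+\frac{|\nabla v|^2}{1-v^2}\le\frac{|\nabla u|^2+|\nabla v|^2}{1-\eta}.
\]
By the minimality of $u$, we obtain $(1-\eta)\int|\nabla\tilde m|^2\,dx\le\int f\,dx=\int|\nabla m|^2\,dx+o(1)$. This proves \eqref{A1}.

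\medskip

\emph{Step 4. Proof of \eqref{A2} and \eqref{A3}.} By Lemma \ref{lem:flat}, $\deg\tilde m=0$. Let $q(\cC)$ be the degree of the map equal to $m$ in $\cC$ and to $\tilde m$ outside. It is an integer, and
\be\label{defq}
4\pi q(\cC)=\int_\cC\big(\omega(m)-\omega(\tilde m)\big)\,dx .
\ee
Write $M=e^{i\f}$. By \eqref{curl}, Stokes' formula and \eqref{grid},
\[
\Big|\int_\cC\omega(\tilde m)\,dx\Big|=\Big|\int_{\partial\cC}m_3\,\partial_\tau\f\,d\mathcal H^1\Big|\le\sqrt{\frac\eta{1-\eta}}\int_{\partial\cC}|\partial_\tau m|\,d\mathcal H^1\le C\sqrt{K\eta}.
\]
This is \eqref{A2}. It follows that $\int_\cC e(m)\,dx\ge(4\pi-o(1))|q(\cC)|$, uniformly in $\cC$. Summing this inequality and \eqref{defq} over the cells gives \eqref{A3}.

\medskip

\emph{Step 5. Proof of \eqref{A4}.} Suppose that the line $x_2=a$ is not a line of the grid, and let $R(a)$ be the row of cells that it crosses. By \eqref{defq}, the rows below $R(a)$ contribute exactly $4\pi N(a)$ to $F_m(a)-F_{\tilde m}(a)$. Therefore
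\[
|F_m(a)-F_{\tilde m}(a)-4\pi N(a)|\le\int_{R(a)}\big(e(m)+e(\tilde m)\big)\,dx .
\]
The integral of the right-hand side in $a$ equals $h(E(m)+E(\tilde m))=o(1)$.
\end{proof}

\begin{cor}\label{cor:van}
Under the assumptions of Theorem \ref{thm:approx},
\be\label{van1}
\int_\R\dist(F_{m_n},4\pi\Z)\,da\le E(m_n)+o(1).
\ee
If, in addition, $m_n\in\E_0$ and $\limsup E(m_n)<8\pi$, then $|P(m_n)|\le E(m_n)+o(1)$.
\end{cor}

\begin{proof}
By \eqref{flat}, \eqref{A1} and \eqref{A4}, we have $\|F_{m_n}-4\pi N_n\|_{L^1}\le E(m_n)+o(1)$, which implies \eqref{van1}. Under the additional assumptions, \eqref{A3} gives $\sum|q_n(\cC)|\le1$ and $\sum q_n(\cC)=0$ for large $n$. Hence $N_n=0$.
\end{proof}

\section{The minimal energy}

This section contains the proof of Theorem \ref{thm:curve}. Changing the sign of $m_3$ changes the sign of $P$, so that
\[
E(m)\ge I(|P(m)|)\qquad\text{for every }m\in\E_0 .
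\]
We will use two dilations. For $m\in\E_0$ and $\lambda>1$, set $m^\lambda(x)=m(\lambda x)$ and $m_\lambda(x)=m(x_1,x_2/\lambda)$. Then
\begin{align}
P(m^\lambda)&=\lambda^{-1}P(m),&E(m^\lambda)&=E(m)-\tfrac12(1-\lambda^{-2})\|m_3\|_{L^2}^2,\label{dil1}\\
P(m_\lambda)&=\lambda P(m),&E(m_\lambda)&=\lambda E(m)-\tfrac12(\lambda-\lambda^{-1})\|\partial_2m\|_{L^2}^2 .\label{dil2}
\end{align}
If $P(m)\ne0$, then $\omega(m)\not\equiv0$, so both subtracted terms are positive.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Steps 1 and 3 adapt arguments used for the Gross-Pitaevskii equation in \cite{BGS}.

\medskip

\emph{Step 1. Spin waves.} Let $\chi\in C_c^\infty(\R^2)$ satisfy $\|\partial_1\chi\|_{L^2}=1$. For large $\lambda$, consider the map with
\[
\f(x)=\sqrt{p/\lambda}\,\chi(x_1/\lambda,x_2/\lambda^2),\qquad m_3=\partial_1\f,\qquad m'=\sqrt{1-m_3^2}\,e^{i\f}.
\]
By Lemma \ref{lem:flat}, $P(m)=\|\partial_1\f\|_{L^2}^2=p$. Since $\|m_3\|_{L^\infty}\to0$ and $\|\partial_2\f\|_{L^2}+\|\nabla m_3\|_{L^2}=O(\lambda^{-1})$, we have $E(m)\le p+O(\lambda^{-2})$. Thus $I(p)\le p$.

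By \eqref{dil1}, $I$ is nondecreasing. By \eqref{dil2}, $I(p)/p$ is nonincreasing. It follows that $I$ is $1$-Lipschitz.

\medskip

\emph{Step 2. Bubbles.} Let $\eta>0$. By truncating and rescaling a stereographic projection, we find $u\in\E$ of degree one, constant outside $B_1$, with $\frac12\int|\nabla u|^2\,dx\le4\pi+\eta$. Let $p>0$, $t=\frac p{8\pi}$ and $0<r<t$, and set
\[
m(x)=u\Big(\frac{x_1}r,\frac{t-|x_2|}r\Big).
\]
Then $m\in\E_0$, $F_m=4\pi$ for $|a|<t-r$ and $F_m=0$ for $|a|>t+r$. Hence $P(m)=p+O(r)$ and $E(m)\le8\pi+2\eta+O(r^2)$. Since $I$ is continuous, $I(p)\le8\pi$.

\medskip

\emph{Step 3. Concavity.} For $m\in\E_0$ and $a\in\R$, set $m_a^\pm(x)=m(x_1,a\pm|x_2-a|)$. These maps have degree zero. The function $F_{m_a^\pm}$ is symmetric about $a$ and agrees with $F_m$ for $\pm(t-a)>0$, where $t$ denotes its argument. Therefore
\be\label{refl}
P(m_a^-)=2\int_{-\infty}^aF_m,\qquad P(m_a^+)=2\int_a^\infty F_m,\qquad E(m_a^-)+E(m_a^+)=2E(m).
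\ee
If $P(m)=p$ and $0<s<2p$, we can choose $a$ so that $P(m_a^-)=s$. We get $I(s)+I(2p-s)\le2I(p)$. As $I$ is continuous, it is concave.

\medskip

\emph{Step 4. A vortex pair with $E<P=8\pi$.} On the upper half-plane, let $z=x_1+ix_2$ and $w=\frac{z-2i}{z+2i}$. Set
\[
m=\frac{(2\psi,\,1-|\psi|^2)}{1+|\psi|^2},\qquad\text{where }\psi=\begin{cases}4w&\text{if }|w|\le\frac14,\\ w/|w|&\text{otherwise},\end{cases}
\]
and extend $m$ evenly in $x_2$. Then $\deg m=0$. By conformal invariance, the exchange energy $\frac12\int|\nabla m|^2$ in each half-plane is $2\pi+\pi\log4$. The set $\{|w|\le\frac14\}$ is a disk of radius $\frac{16}{15}$, and $m_3$ vanishes outside this disk and its mirror image. Hence
\[
E(m)\le\pi\Big(4+2\log4+\frac{256}{225}\Big)<7.92\,\pi .
\]
In the variable $w$, the vorticity in the upper half-plane is a radial density of constant sign and of mass $2\pi$. The function $x_2$ is harmonic in $w$ and equals $2$ at $w=0$. By the mean value property, $|P(m)|=2\cdot2\pi\cdot2=8\pi$. We conclude that
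\be\label{pair}
I(8\pi)<8\pi .
\ee

\emph{Step 5. Small momenta.} We claim that $|P(m)|\le E(m)$ if $m\in\E_0$ and $E(m)\le\pi$. Write $F=F_m$, $E_2=\frac12\|\partial_2m\|_{L^2}^2$ and $E_1=E(m)-E_2$. Then $\int b_m\,da\le E_1$, and \eqref{TV} gives $\|F\|_{L^\infty}\le\sqrt{E_1E_2}\le\frac\pi2$. By \eqref{slice}, $\|F\|_{L^1}\le\frac\pi2E_1$. Using \eqref{slice} again, together with $|F|\le2|\sin\frac F2|+\frac1{24}|F|^3$, we find
\[
\|F\|_{L^1}\le E_1+\frac1{24}\|F\|_{L^\infty}^2\|F\|_{L^1}\le E_1+\frac{\pi^3}{48}E_2\le E(m).
\]
This proves the claim, and hence $I(p)=p$ on $[0,\pi]$.

\medskip

\emph{Step 6. A bound on the momentum below the energy $8\pi$.} Let $m\in\E_0$ satisfy $E(m)<8\pi$, and write $F=F_m$. By \eqref{TV}, $|F|<4\pi$. We claim that the set $A=\{F>\frac{15\pi}4\}$ has measure at most $7$.

Otherwise, there are $a_1,a_2\in A$ with $D=a_2-a_1>7$. For $a\in(a_1,a_2)$, we have
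\[
8\pi>\int_\R|F'|\ge2F(a_1)+2F(a_2)-2F(a)>15\pi-2F(a).
\]
Thus $F>\frac{7\pi}2$ on $(a_1,a_2)$, and \eqref{slice} gives $4\pi-F\le\frac\pi2b_m$ a.e. on this interval. Let $\zeta(a)=-\cos\frac{\pi(a-a_1)}D$ on $[a_1,a_2]$, extended by $-1$ to the left and by $1$ to the right. Then
\[
\int_\R\zeta'\,da=2,\qquad0\le\zeta'\le\frac\pi D\sqrt{2(1-|\zeta|)} .
\]
An integration by parts yields
\[
8\pi-\frac\pi2\int_\R\zeta'b_m\,da\le\int_\R\zeta'F\,da=-\int_{\R^2}\zeta(x_2)\,\omega(m)\,dx\le\frac12\int_{\R^2}|\zeta|\,|\nabla m|^2\,dx .
\]
By Young's inequality,
\[
\frac\pi2\int_\R\zeta'b_m\,da\le\frac12\int_{\R^2}(1-|\zeta|)\,|\partial_1m|^2\,dx+\frac{\pi^4}{4D^2}\int_{\R^2}m_3^2\,dx .
\]
Since $2D^2>\pi^4$, these two inequalities give $8\pi\le E(m)$, a contradiction. The claim is proved.

Outside $A$ we have $F\le15\dist(F,4\pi\Z)$. Consequently,
\be\label{Pbound}
P(m)\le28\pi+15\int_\R\dist(F_m,4\pi\Z)\,da .
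\ee

\emph{Step 7. Large momenta.} Suppose that $I(p)<8\pi$ for all $p$. Take $u_n\in\E_0$ with $P(u_n)=150\pi n$ and $E(u_n)<8\pi$, and set $m_n(x)=u_n(nx)$. By \eqref{dil1}, $P(m_n)=150\pi$ and $E(m_n)<8\pi$. Moreover, $\int m_{n,3}^4\,dx\le16\pi/n^2$. Then \eqref{van1} and \eqref{Pbound} give $150\pi\le148\pi+o(1)$, which is absurd.

\medskip

\emph{Step 8. Conclusion.} Set $p_0=\sup\{p:I(p)=p\}$ and $p_*=\inf\{p:I(p)=8\pi\}$. Steps 5 and 7 give $p_0\ge\pi$ and $p_*<\infty$. The monotonicity of $I(p)$ and of $I(p)/p$, together with \eqref{pair}, gives $p_0<8\pi<p_*$ and the description of $I$ on the three intervals.
\end{proof}

\section{Compactness of minimizing sequences}

We need the following fact about the vorticity of a weakly convergent sequence, due to Brezis, Coron and Lieb \cite[Appendix E]{BCL}. If $B$ is a disk and $u_n\rightharpoonup u$ weakly in $H^1(B,\Ss^2)$, then there are finitely many distinct points $z_j\in B$ and integers $k_j$ such that, along a subsequence,
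\be\label{BCL}
\omega(u_n)\to\omega(u)+4\pi\sum_jk_j\,\delta_{z_j}\qquad\text{in }\mathcal D'(B).
\ee

\begin{lem}\label{lem:split}
Let $0<p<p_*$ and let $(m_n)$ be a minimizing sequence at $p$. If $m_n\rightharpoonup m$ weakly in $H^1_\loc$ and $E(m)>0$, then $m\in\Sp$ and $m_n\to m$ in $\E$.
\end{lem}

\begin{proof}
By lower semicontinuity, $m\in\E$. Recall that $I(p)<8\pi$.

\medskip

\emph{Step 1. Cutting along a circle.} Let $\eta>0$ be small. By Fatou's lemma, the function $\rho\mapsto\liminf_n\int_{\partial B_\rho}e(m_n)\,d\mathcal H^1$ is integrable on $(0,\infty)$, whereas $\eta/\rho$ is not integrable at infinity. Hence there are a radius $\rho\ge1/\eta$ and a subsequence along which Lemma \ref{lem:cut} applies to $m_n$. Let $w_n$ be the resulting maps, and set
\[
u_n=\begin{cases}m_n&\text{in }B_\rho,\\ w_n&\text{outside},\end{cases}\qquad v_n=\begin{cases}w_n&\text{in }B_\rho,\\ m_n&\text{outside}.\end{cases}
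\]
Then
\[
E(u_n)+E(v_n)\le E(m_n)+C\eta,\qquad\omega(u_n)+\omega(v_n)=\omega(m_n)+\omega(w_n).
\]
By Lemma \ref{lem:flat}, $\deg w_n=0$ and $|P(w_n)|\le C\eta$. In particular, $\deg u_n=-\deg v_n$. We choose $\eta$ so small that $I(p)+C\eta<8\pi$. For large $n$ both degrees must then vanish, and
\be\label{addP}
|P(u_n)+P(v_n)-P(m_n)|\le C\eta .
\ee

\emph{Step 2. Absence of bubbles.} The maps $u_n$ are constant outside $B_{2\rho}$. Along a further subsequence, $u_n\rightharpoonup u$ weakly in $H^1_\loc$ and \eqref{BCL} holds in $B_{3\rho}$. Testing \eqref{BCL} with a function equal to $1$ near $\overline{B_{2\rho}}$ gives $\deg u+\sum_jk_j=0$. By lower semicontinuity of the total variation,
\[
4\pi\Big(|\deg u|+\sum_j|k_j|\Big)\le\liminf_n\int_{\R^2}|\omega(u_n)|\,dx<8\pi .
\]
Hence $\deg u=0$ and all the $k_j$ vanish. It follows that $P(u_n)=-\int x_2\,\omega(u_n)\,dx\to P(u)$. Since $E(v_n)\ge I(|P(v_n)|)$ and $I$ is $1$-Lipschitz, \eqref{addP} yields
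\[
E(u)+I(|p-P(u)|)\le I(p)+C\eta .
\]
Now $u=m$ in $B_\rho$, and the energy of $u$ outside $B_\rho$ is at most $C\eta$. Thus $u\to m$ in $\E$ as $\eta\to0$. By Lemma \ref{lem:P}, $m\in\E_0$, and $q=P(m)$ satisfies
\be\label{split}
E(m)+I(|p-q|)\le I(p).
\ee

\emph{Step 3. Identification of the momentum.} We show that $q=p$ by excluding the other cases.
\begin{itemize}
\item If $q\le0$, then $I(p-q)\ge I(p)$, and \eqref{split} contradicts $E(m)>0$.
\item If $0<q<p$, then \eqref{dil2} with $\lambda=p/q$ gives $E(m)>\frac qpI(p)$. Since $I(p-q)\ge\frac{p-q}pI(p)$, this contradicts \eqref{split}.
\item If $q>p$, then \eqref{dil1} with $\lambda=q/p$ gives $E(m)>I(p)$, which again contradicts \eqref{split}.
\end{itemize}
Therefore $m\in\Sp$ and $E(m_n)\to E(m)$. As $(\nabla m_n,m_{n,3})$ converges to $(\nabla m,m_3)$ weakly in $L^2$, and the norms converge, the convergence is strong.
\end{proof}

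\begin{proof}[Proof of Theorem \ref{thm:comp}]
The Gagliardo-Nirenberg inequality on unit squares gives
\[
\int_{\R^2}m_{n,3}^4\,dx\le C\,E(m_n)\sup_{y\in\R^2}\int_{y+(0,1)^2}m_{n,3}^2\,dx .
\]
Suppose that $p<p_*$ and that $\int m_{n,3}^4\,dx$ does not tend to zero. By Rellich's theorem, a subsequence of translates of $m_n$ then converges weakly in $H^1_\loc$ to a map $m$ with $m_3\not\equiv0$. By Lemma \ref{lem:split}, $m\in\Sp$ and the convergence holds in $\E$.

\medskip

i) If $\int m_{n,3}^4\,dx\to0$, Corollary \ref{cor:van} gives $p\le I(p)$, contrary to Theorem \ref{thm:curve}. So the previous paragraph applies.

\medskip

ii) If $m\in\Sp$, then \eqref{dil2} gives $I(\lambda p)<\lambda I(p)=\lambda p$ for all $\lambda>1$. This is impossible when $\lambda p\le p_0$. Thus $\Sp=\emptyset$, and the first paragraph shows that $\int m_{n,3}^4\,dx\to0$.

\medskip

iii) Fix $\lambda>1$ with $p/\lambda>p_*$. For large $n$, \eqref{dil1} gives
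\[
8\pi\le E(m_n)-\tfrac12(1-\lambda^{-2})\|m_{n,3}\|_{L^2}^2 .
\]
Hence $\|m_{n,3}\|_{L^2}\to0$. Applied to a constant sequence, this shows that $\Sp=\emptyset$.

We now use Theorem \ref{thm:approx}. By \eqref{flat} and \eqref{A1}, $\|F_{\tilde m_n}\|_{L^1}\to0$. By \eqref{A4}, $4\pi\int N_n\,da\to p$, so the integers $q_n(\cC)$ do not all vanish. By \eqref{A3}, for large $n$ there are exactly two cells $\cC_n^\pm$ with $q_n\ne0$, and $q_n(\cC_n^\pm)=\pm1$. The vertical distance between their centers is $\int N_n\,da=\frac p{4\pi}+o(1)$. By \eqref{A2}, they carry vorticity $\pm4\pi+o(1)$, and hence each has energy at least $4\pi-o(1)$. Since $E(m_n)\to8\pi$, the remaining energy tends to zero.
\end{proof}

\section{Travelling waves of the Landau-Lifshitz equation and their stability}

We first compute the variation of the momentum. A smooth $\Ss^2$-valued map $m(t,x)$ satisfies
\be\label{closed}
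\partial_t\omega(m)=\partial_1\big(m\cdot(\partial_tm\times\partial_2m)\big)+\partial_2\big(m\cdot(\partial_1m\times\partial_tm)\big),
\ee
because the pull-back of the area form is closed. Let $m(t)$ be a continuous path in $\E_0$ with $\partial_tm\in L^\infty_tL^2_x$, which satisfies \eqref{closed} in the sense of distributions. We test \eqref{closed} as in the proof of Lemma \ref{lem:flat} and then let $\psi$ increase to $1$. This gives
\be\label{varP}
P(m(t))-P(m(0))=\int_0^t\!\!\int_{\R^2}(m\times\partial_1m)\cdot\partial_tm\,dx\,ds .
\ee

\begin{proof}[Proof of Theorem \ref{thm:TW}]
\emph{Step 1. The equation.} For $\xi\in C_c^\infty(\R^2,\R^3)$ and small $t$, let $m(t)=(m+t\xi)/|m+t\xi|$. This is a continuous path in $\E_0$. It satisfies \eqref{closed}, as one sees by approximating $m$ by smooth maps. The derivatives of $E(m(t))$ and $P(m(t))$ at $t=0$ are
\begin{align*}
L_E(\xi)&=\int_{\R^2}\Big(\nabla m\cdot\nabla\xi-\big(|\nabla m|^2+m_3^2\big)\,m\cdot\xi+m_3\xi_3\Big)\,dx,\\
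L_P(\xi)&=\int_{\R^2}(m\times\partial_1m)\cdot\xi\,dx .
\end{align*}
The form $L_P$ is not zero, since $\partial_1m\not\equiv0$. We have $E(m(t))\ge I(P(m(t)))$, with equality at $t=0$. As $I$ is Lipschitz, $L_P(\xi)=0$ implies $L_E(\xi)=0$. Hence $L_E=cL_P$ for some $c\in\R$, which is \eqref{TW}.

Choosing $\xi$ with $L_P(\xi)=1$ and letting $t\to0^\pm$, we obtain $I'_+(p)\le c\le I'_-(p)$. By concavity,
\[
I'_+(p)\ge\frac{8\pi-I(p)}{p_*-p}>0,\qquad I'_-(p)\le\frac{I(p)}p<1 .
\]
Every distributional solution of \eqref{TW} in $\E$ is smooth by \cite[Proposition 1.4]{dL}. Smooth solutions of analytic elliptic systems are real analytic by \cite{Morrey}.

\medskip

\emph{Step 2. Symmetry and strict concavity.} We use the reflection argument of Lopes \cite{Lopes}. Suppose that $s$ and $2p-s$ belong to $(p_0,p_*)$ and that $I(s)+I(2p-s)=2I(p)$. Choose $a$ with $P(m_a^-)=s$. By \eqref{refl}, both $m_a^-$ and $m_a^+$ are minimizers, so they are analytic by Step 1. Each agrees with $m$ on a half-plane. Therefore $m=m_a^-=m_a^+$, and $s=p$.

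Taking $s=p$ shows that $m$ is symmetric about a horizontal line. Taking $s\ne p$ close to $p$ shows that $I$ is not affine in any neighborhood of $p$. Since $p\in(p_0,p_*)$ is arbitrary, $I$ is strictly concave on $[p_0,p_*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Step 1. Conservation laws.} Let $m$ be a strong solution and set $H=-\Delta m+m_3e_3$. Then $\partial_tm=m\times H$ belongs to $L^\infty_\loc([0,T),H^1)$. Hence $t\mapsto m(t)-m(0)$ is locally Lipschitz in $H^1$. In particular, the degree is constant, and $\frac d{dt}E(m)=\int H\cdot\partial_tm\,dx=0$.

The map $m$ is continuous and belongs to $W^{1,3}_\loc$ in space and time, so \eqref{closed} holds by approximation. If the degree is zero, \eqref{varP} gives
\[
\frac d{dt}P(m)=\int_{\R^2}(m\times\partial_1m)\cdot(m\times H)\,dx=\int_{\R^2}\partial_1m\cdot H\,dx=\int_{\R^2}\partial_1e(m)\,dx=0 .
\]

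\emph{Step 2. Conclusion.} We argue by contradiction, following Cazenave and Lions \cite{CL}. Suppose that there are strong solutions $m_n$, times $t_n$ and maps $u_n\in\Sp$ such that
\[
d(m_n(0),u_n)\to0\qquad\text{and}\qquad d(m_n(t_n),\Sp)>\eta .
\]
The equation, the function $d$ and the set $\Sp$ are invariant under translations. By Theorem \ref{thm:comp}, we may therefore assume that $u_n\to u\in\Sp$ in $\E$.

Then $\nabla m_n(0)\to\nabla u$ in $L^2$. Along a subsequence, $m_n(0)\to u+k$ in $L^2_\loc$ for some constant vector $k$. Since $|u+k|=1$, we have $2u\cdot k+|k|^2=0$. If $k\ne0$, the values of $u$ lie on a circle, so $\omega(u)=0$, contrary to $P(u)=p$. Hence $k=0$ and $m_n(0)\to u$ in $\E$.

By Lemma \ref{lem:P}, $m_n(0)\in\E_0$ for large $n$, and $(m_n(0))$ is a minimizing sequence at $p$. By Step 1, so is $(m_n(t_n))$. Theorem \ref{thm:comp} gives $d(m_n(t_n),\Sp)\to0$ along a subsequence, which is a contradiction.
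\end{proof}

\appendix

\section{A one-dimensional estimate}

We prove here the second inequality in \eqref{slice} for regular maps. It corresponds to the relation $E=2\sin(P/2)$ satisfied by the one-dimensional solitons of \eqref{LL} (see \cite{dL,dLG1}).

\begin{lem}
Let $m\in\E$ be smooth and constant outside a compact set. For every $a\in\R$,
\[
2\Big|\sin\frac{F_m(a)}2\Big|\le\Lambda:=\int_\R\big(|m_3|\,|\partial_1m|\big)(x_1,a)\,dx_1\le b_m(a).
\]
\end{lem}

\begin{proof}
The last inequality is that of Cauchy and Schwarz. Let $\theta(x_1)\in[-\frac\pi2,\frac\pi2]$ be the latitude of $m(x_1,a)$ and let $\theta_0=\max|\theta|$. The function $\theta$ is Lipschitz and has compact support, so $|\theta|$ crosses the interval $(0,\theta_0)$ at least twice. If $\theta_0=\frac\pi2$, then
\[
\Lambda\ge\int_\R|\sin\theta|\,|\theta'|\,dx_1\ge2,
\]
and there is nothing more to prove.

Assume that $\theta_0<\frac\pi2$ and write $m(\cdot,a)=(\cos\theta\,e^{i\f},\sin\theta)$. This curve is a closed loop. The signed areas of any two fillings of a loop differ by an element of $4\pi\Z$. We compare the filling given by $m$ on $\{x_2<a\}$ with the filling by meridians through the north pole, and obtain
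\[
F_m(a)\equiv-\int_\R(1-\sin\theta)\,\f'\,dx_1\pmod{4\pi}.
\]
Since $\int\f'\,dx_1\in2\pi\Z$, it suffices to prove that $\Lambda\ge2|\sin\frac\alpha2|$, where $\alpha=|\int\sin\theta\,\f'\,dx_1|$.

Let $k=\cos\theta_0$. By the Cauchy-Schwarz inequality in $\R^2$,
\[
|\partial_1m|=\sqrt{\cos^2\theta\,\f'^2+\theta'^2}\ge k|\f'|+\sqrt{1-\frac{k^2}{\cos^2\theta}}\;|\theta'| .
\]
We multiply by $|\sin\theta|$ and integrate:
\[
\Lambda\ge k\alpha+2\int_0^{\theta_0}\sin s\,\sqrt{1-\frac{k^2}{\cos^2s}}\,ds=2\Big(\sin\theta_0+\Big(\frac\alpha2-\theta_0\Big)\cos\theta_0\Big).
\]
The expression in the outer parentheses is the tangent to the sine function at $\theta_0$, evaluated at $\frac\alpha2$. By concavity, it is at least $\sin\frac\alpha2$ when $\alpha\le\pi$. Since it increases with $\alpha$, it is at least $1$ when $\alpha\ge\pi$.
\end{proof}

\end{document}
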